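\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsthm,amssymb,mathrsfs}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\SN}{\mathbb{S}^{N}}
\newcommand{\V}{\mathrm{Vol}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\sol}{\mathcal{Z}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}

\begin{document}

\title{A short proof of concentration for the zero set of random polynomial systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Subag proved that the size of the common zero set of $K\leq N$ independent,
rotationally invariant Gaussian polynomials on the sphere $\SN$, divided by its
mean, has variance at most $(2+o(1))N^{-1/2}$. We give a short and elementary
proof of this theorem, with the same uniformity in $K$ and in the parameters of
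the polynomials. The proof also yields the smaller bound $(\log_{2}N+O(1))/N$.
\end{abstract}

\maketitle

\section{Introduction}

The random polynomials of Kostlan \cite{Kostlan} and of Shub and Smale
\cite{ShubSmale} are the standard model of a typical system of equations, and
they are the setting for the real version of Smale's 17th problem \cite{Smale}.
Their mean number of real solutions has been known for over thirty years. Subag
\cite{Subag} showed that with many variables the mean is also the typical value,
even if the equations have different degrees, are not homogeneous, or are fewer
than the dimension. This note gives a simpler proof of his theorem.

Let $f_{1},\ldots,f_{N}$ be independent centered Gaussian polynomials on
$\R^{N+1}$ with covariances
\[
\E f_{k}(\bx)f_{k}(\by)=\xi_{k}(\bx\cdot\by),\qquad
\xi_{k}(t)=\sum_{p=\ell_{k}}^{d_{k}}a_{p,k}^{2}t^{p}.
\]
Here $2\leq\ell_{k}\leq d_{k}$ are the lowest and the highest degree with a
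non-zero coefficient. The parameters $\Xi=(\xi_{k})_{k\leq N}$ may depend on $N$
in any way. For $1\leq K\leq N$ put $F=(f_{1},\ldots,f_{K})$, and let
$\sol_{N,K}$ be the $(N-K)$-dimensional Hausdorff measure of
\begin{equation}
\{\bx\in\SN:\,F(\bx)=0\}.\label{eq:zeroset}
\end{equation}
In particular, $\sol_{N,N}$ is the number of solutions on the sphere. The
expectation is known \cite[Theorem 1]{Subag}, and we will rederive it along the way.

\begin{thm}[Expected value]\label{thm:mean}
For all $K\leq N$ and all $\Xi$,
\[
\E\sol_{N,K}=\V(\mathbb{S}^{N-K})\prod_{k=1}^{K}\sqrt{\xi_{k}'(1)/\xi_{k}(1)}.
\]
\end{thm}

The degrees enter our bound on the variance only through the ratio
\[
\kappa(\Xi):=\max_{k\leq N}d_{k}/\ell_{k}.
\]

\begin{thm}[Concentration]\label{thm:main}
For each $\alpha\in(0,\frac12\log2)$ there are constants $C$ and $N_{0}$ with the
following property. Let $N\geq N_{0}$, and suppose that either $K<N$, or $K=N$ and
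$\kappa(\Xi)\leq e^{e^{N\alpha}}$. Then
\begin{equation}
\Var\left(\frac{\sol_{N,K}}{\E\sol_{N,K}}\right)\leq\frac{\log_{2}N+C}{N}.\label{eq:main}
\end{equation}
\end{thm}

Theorem 2 of \cite{Subag} is the bound $(2+o(1))N^{-1/2}$, uniformly in $K\leq N$
and over two classes of systems: those with $\max_{k}d_{k}\leq e^{e^{N\alpha}}$,
and the class $\mathscr{H}$ of homogeneous systems of arbitrary degrees. Since
$\kappa(\Xi)\leq\max_{k}d_{k}$ always, and $\kappa(\Xi)=1$ on $\mathscr{H}$, both
cases follow from Theorem \ref{thm:main}. We do not claim that the rate in
\eqref{eq:main} is optimal.

For homogeneous systems, Theorem \ref{thm:mean} goes back to Kostlan
\cite{Kostlan} when the degrees are equal and to Shub and Smale \cite{ShubSmale}
when $K=N$. The proof by the Kac-Rice formula is that of Aza\"{i}s and Wschebor
\cite{AW05}. The variance as $N\to\infty$ was first studied by Wschebor
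\cite{Wschebor}, who proved concentration for $K=N$ and a common degree $d\geq3$.
Rates for equal degrees are discussed in \cite[Section 12.1]{AWbook}, where the
order $(\log N)/N$ appears for quadrics. For the opposite regime, with $N$ fixed
and a growing degree, see \cite{AADL,LetendrePuchol}. For recent work on the
hardness of finding a solution, see \cite{MontanariSubag}.

Like \cite{Wschebor,Subag}, we start from the Kac-Rice formula for pairs of zeros
$\bx,\by$, which is an integral over their overlap $r=\bx\cdot\by$. From
\cite{Subag} we also take the conditional law of the gradients, the comparison of
$\xi_{k}(r)$ with $r^{2}$, and the idea of using the smallness of a conditional
variance near $r=1$. All three are proved below. The argument in \cite{Subag} then
has two stages. The first discards overlaps away from $0$, using a separate
estimate for each class of systems and a combinatorial lemma for nearly antipodal
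pairs. The second treats small overlaps by an interpolation, which rests on a
power series expansion for general Gaussian functionals.

Two observations make this unnecessary. The first is that orthogonalizing the two
Jacobian matrices one column at a time gives a single bound that is good enough at
every overlap (Lemma \ref{lem:det}). Its only input is the value of $\E|gg'|$ for
two correlated normal variables. The reduction of two determinants to norms of
correlated Gaussian vectors is an idea from the case of equal degrees, see
\cite[Section 12.1.2]{AWbook} and \cite[Section 2.1]{AADL}. We use it as an
inequality, and it then applies to all systems. Writing a norm as an average of
absolute values of linear forms is classical, and is applied to nodal volumes in
\cite{StecconiTodino}. The second observation is that giving each pair of zeros
the weight $1+\bx\cdot\by$ can only increase the second moment. This weight
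cancels the singularity at $r=-1$, and it costs nothing near $r=0$ because the
added term is odd.

Section \ref{sec:first} recalls the Kac-Rice formula and computes the mean.
Section \ref{sec:second} bounds the second moment by a one-dimensional integral,
and Section \ref{sec:compare} estimates that integral.

\section{\label{sec:first}First moment: proof of Theorem \ref{thm:mean}}

Multiplying $f_{k}$ by a constant does not change its zeros, so from now on we
assume that $\xi_{k}(1)=1$. Put $\mu_{k}=\xi_{k}'(1)$. As $\xi_{k}$ has
non-negative coefficients and no terms of degree less than $2$,
\begin{equation}
\mu_{k}\geq2,\qquad|\xi_{k}(r)|\leq r^{2},\qquad|\xi_{k}'(r)|\leq\mu_{k}|r|
\qquad(|r|\leq1).\label{eq:xi}
\end{equation}
Let $m_{j}=\sqrt{2}\,\Gamma(\frac{j+1}{2})/\Gamma(\frac{j}{2})$ be the mean norm
of a standard Gaussian vector in $\R^{j}$. Then
\begin{equation}
m_{j}\leq\sqrt{j},\qquad m_{j}m_{j+1}=j,\qquad
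\frac{\V(\mathbb{S}^{j-1})}{\V(\mathbb{S}^{j})}=\frac{m_{j}}{\sqrt{2\pi}}.\label{eq:m}
\end{equation}
For a matrix $A$ let $J(A)=\sqrt{\det AA^{T}}$. This is the product of the
distances from each row of $A$ to the span of the preceding rows. Thus, appending
a standard Gaussian row to a fixed $k\times N$ matrix, $k<N$, multiplies $J$ on
average by $m_{N-k}$. In particular, a $K\times N$ matrix $G$ with i.i.d.\
standard normal entries satisfies
\begin{equation}
\E J(G)=m_{N}m_{N-1}\cdots m_{N-K+1}.\label{eq:JG}
\end{equation}

We use the Kac-Rice formula in the following form, see
\cite[Proposition 6.17]{AnconaLetendre}, or \cite[Theorem 2.2]{AAL} for the
Euclidean case. Let $M$ be an $n$-dimensional Riemannian manifold without
boundary. Let $X:M\to\R^{k}$, $k\leq n$, be a smooth centered Gaussian field such
that each $X(z)$ is non-degenerate, with density $p_{z}$. Then for every Borel
function $w\geq0$ on $M$,
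\begin{equation}
\E\int_{\{X=0\}}w\,d\mathcal{H}_{n-k}
=\int_{M}w(z)\,\E\big[J(\nabla X(z))\,\big|\,X(z)=0\big]\,p_{z}(0)\,d\mathcal{H}_{n}(z).\label{eq:KR}
\end{equation}
Here $\mathcal{H}_{j}$ is the $j$-dimensional Hausdorff measure, and
$\nabla X(z)$ is the $k\times n$ matrix of derivatives in an orthonormal basis of
the tangent space.

Differentiating the covariance of $f_{k}$ gives, for $r=\bx\cdot\by$ and
$u,v\in\R^{N+1}$,
\begin{equation}
\begin{aligned}
\E\,\partial_{u}f_{k}(\bx)f_{k}(\by) & =\xi_{k}'(r)\,u\cdot\by,\\
\E\,\partial_{u}f_{k}(\bx)\partial_{v}f_{k}(\by) & =\xi_{k}'(r)\,u\cdot v+\xi_{k}''(r)(u\cdot\by)(v\cdot\bx).
\end{aligned}
\label{eq:cov}
\end{equation}
For $\bx\in\SN$, let $A(\bx)$ be the $K\times N$ matrix $\nabla F(\bx)$ with its
$k$-th row divided by $\sqrt{\mu_{k}}$. By \eqref{eq:cov} with $\by=\bx$, this
matrix has the law of $G$ and is independent of $F(\bx)$. So \eqref{eq:KR} gives
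\begin{equation}
\E\sol_{N,K}=\V(\SN)\,(2\pi)^{-K/2}\,\E J(G)\prod_{k=1}^{K}\sqrt{\mu_{k}}.\label{eq:first}
\end{equation}
By \eqref{eq:m} and \eqref{eq:JG}, the factor in front of the product telescopes
to $\V(\mathbb{S}^{N-K})$.\qed

\section{\label{sec:second}Second moment at all overlaps}

For $r\in(-1,1)$ define
\[
\lambda_{k}(r)=1-\frac{\xi_{k}'(r)^{2}(1-r^{2})}{\mu_{k}(1-\xi_{k}(r)^{2})},
\qquad
h(r)=\begin{cases}
1 & K<N,\\[2pt]
\displaystyle\frac{1}{N}\sum_{k=1}^{N}\frac{\lambda_{k}(r)}{\sqrt{1-\xi_{k}(r)^{2}}} & K=N.
\end{cases}
\]
The aim of this section is the following bound, which we prove after two lemmas.

\begin{thm}\label{thm:integral}
Put $s=\frac{N-1}{2}-\log_{2}N$. For all $K\leq N$ and all $\Xi$, with $r=\cos\theta$,
\begin{equation}
\frac{\E\sol_{N,K}^{2}}{(\E\sol_{N,K})^{2}}\leq2^{-N/2}
+\sqrt{\frac{N+1}{2\pi}}\int_{0}^{\pi}\frac{(1+r)\,h(r)}{(1+r^{2})^{s}}\,d\theta.\label{eq:integral}
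\end{equation}
\end{thm}

We write $A_{i}$ for the $i$-th column of a matrix $A$. Call two random vectors
$X,Y$ an \emph{$r$-pair} if they are jointly Gaussian, each of them is standard,
and $\E XY^{T}$ has operator norm at most $|r|$.

\begin{lem}\label{lem:conditional}
Let $\bx,\by\in\SN$ have overlap $r\in(-1,1)$, and condition on
$F(\bx)=F(\by)=0$. In suitable orthonormal bases of the tangent spaces, the
matrices $A=A(\bx)$ and $B=A(\by)$ satisfy:
\begin{enumerate}
\item[(i)] the $N$ pairs of columns $(A_{i},B_{i})$ are independent of each other;
\item[(ii)] $(A_{i},B_{i})$ is an $r$-pair for every $i\geq2$;
\item[(iii)] $\E\|A_{1}\|^{2}=\E\|B_{1}\|^{2}=\Lambda$,
\end{enumerate}
where $\Lambda=\sum_{k\leq K}\lambda_{k}(r)$. Moreover, $0\leq\lambda_{k}(r)\leq1$.
\end{lem}

\begin{proof}
Choose orthonormal vectors $e_{2},\ldots,e_{N}$ orthogonal to $\bx$ and $\by$. As
the first basis vector take $(\by-r\bx)/\sqrt{1-r^{2}}$ at $\bx$ and
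$(\bx-r\by)/\sqrt{1-r^{2}}$ at $\by$. By \eqref{eq:cov}, before conditioning, the
Gaussian vectors
\[
(F(\bx),F(\by),A_{1},B_{1}),\quad(A_{2},B_{2}),\quad\ldots,\quad(A_{N},B_{N})
\]
are independent, and $\E A_{i}B_{i}^{T}=\mathrm{diag}(\xi_{k}'(r)/\mu_{k})$ for
$i\geq2$. The conditioning affects only the first of these vectors. With
\eqref{eq:xi}, this proves (i) and (ii).

Before conditioning, the $k$-th entry of $A_{1}$ has variance $1$, is
uncorrelated with $f_{k}(\bx)$, and has covariance
$\xi_{k}'(r)\sqrt{(1-r^{2})/\mu_{k}}$ with $f_{k}(\by)-\xi_{k}(r)f_{k}(\bx)$. The
last variable is independent of $f_{k}(\bx)$ and has variance $1-\xi_{k}(r)^{2}$.
Hence, after conditioning, the entry is centered with variance $\lambda_{k}(r)$,
which therefore lies in $[0,1]$. The same applies to $B_{1}$.
\end{proof}

\begin{lem}\label{lem:det}
If two random $K\times N$ matrices $A,B$ satisfy \textup{(i)--(iii)} for some
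$r\in[-1,1]$ and $\Lambda\geq0$, then
\[
\frac{\E[J(A)J(B)]}{(\E J(G))^{2}}\leq\frac{\Lambda+N-K}{m_{N}^{2}}\,(1+r^{2})^{\log_{2}N}.
\]
\end{lem}

\begin{proof}
Append $N-K$ standard Gaussian rows to each of $A$, $B$ and $G$, all independent
of each other and of the matrices. On the left-hand side, this multiplies both
the numerator and the denominator by $(m_{N-K}\cdots m_{1})^{2}$. Properties
(i)--(iii) are preserved, with $\Lambda+N-K$ in place of $\Lambda$. So we may
assume that $K=N$.

For jointly Gaussian standard variables $g,g'$ with correlation $\rho$ we have
\begin{equation}
\E|gg'|=m_{1}^{2}\big(\sqrt{1-\rho^{2}}+\rho\arcsin\rho\big)\leq m_{1}^{2}(1+\rho^{2}).\label{eq:scalar}
\end{equation}
The equality is classical \cite{Nabeya}. The inequality holds because the
expression in parentheses is even, equals $1$ at $0$, and has derivative
$\arcsin\rho\leq2\rho$ on $[0,1]$.

Now let $(X,Y)$ be an $r$-pair in $\R^{N}$ and put $\Sigma=\E XY^{T}$. Let $P,Q$
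be any two orthogonal projections of rank $j$, and let $u,v$ be uniform unit
vectors in their ranges, independent of each other and of $(X,Y)$. By rotational
invariance, $\|Pz\|=(m_{j}/m_{1})\,\E|u\cdot z|$ for every $z\in\R^{N}$; the
constant is identified by averaging over a standard Gaussian $z$. The same holds
for $Q$ and $v$. Applying \eqref{eq:scalar} to $u\cdot X$ and $v\cdot Y$, given
$u$ and $v$, we get
\begin{equation}
\E\big[\|PX\|\,\|QY\|\big]\leq m_{j}^{2}\big(1+\E(u\cdot\Sigma v)^{2}\big)
=m_{j}^{2}\Big(1+\frac{\E\|P\Sigma v\|^{2}}{j}\Big)
\leq m_{j}^{2}\Big(1+\frac{r^{2}}{j}\Big).\label{eq:step}
\end{equation}

Let $P_{i}$ be the projection onto the orthogonal complement of
$A_{1},\ldots,A_{i-1}$, and define $Q_{i}$ from $B$ in the same way. Since the
matrices are square,
\[
J(A)J(B)=|\det A|\,|\det B|=\|A_{1}\|\,\|B_{1}\|\prod_{i=2}^{N}\|P_{i}A_{i}\|\,\|Q_{i}B_{i}\|.
\]
Both $P_{i}$ and $Q_{i}$ have rank $N-i+1$, unless an earlier factor vanishes.
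Integrate out the pairs $(A_{i},B_{i})$ in the order $i=N,\ldots,2$ using
\eqref{eq:step}, and then apply Cauchy-Schwarz to the first pair. This gives
\[
\E[J(A)J(B)]\leq\Lambda\prod_{j=1}^{N-1}m_{j}^{2}\Big(1+\frac{r^{2}}{j}\Big)
=(\E J(G))^{2}\,\frac{\Lambda}{m_{N}^{2}}\prod_{j=1}^{N-1}\Big(1+\frac{r^{2}}{j}\Big).
\]
Finally, $1+t/j\leq(1+t)^{\log_{2}(1+1/j)}$ for $t\in[0,1]$, since the right-hand
side is concave and equality holds at both endpoints. These exponents add up to
$\log_{2}N$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:integral}}

For each $\bx\in\SN$, $F(\bx)$ is a surjective linear function of the Gaussian
coefficients. By the parametric form of Sard's theorem, the set
\eqref{eq:zeroset} is therefore almost surely a compact manifold of dimension
$N-K$, possibly empty. Let $\nu$ be its volume measure. Then
\[
\sol_{N,K}^{2}\leq\sol_{N,K}^{2}+\Big\|\int\bx\,d\nu(\bx)\Big\|^{2}
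=\iint(1+\bx\cdot\by)\,d\nu(\bx)\,d\nu(\by).
\]
Pairs with $\by=-\bx$ contribute nothing to the last integral. Pairs with
$\by=\bx$ contribute nothing if $K<N$, and $2\sol_{N,N}$ if $K=N$. Since
$2/\E\sol_{N,N}\leq2^{-N/2}$ by Theorem \ref{thm:mean} and \eqref{eq:xi}, they are
accounted for by the first term in \eqref{eq:integral}.

For the remaining pairs, apply \eqref{eq:KR} to the field $(F(\bx),F(\by))$ on
$\{\bx\neq\pm\by\}\subset\SN\times\SN$. This field is non-degenerate by
\eqref{eq:xi}, its density at zero is
$(2\pi)^{-K}\prod_{k\leq K}(1-\xi_{k}(r)^{2})^{-1/2}$, and its matrix of
derivatives is block diagonal. By \eqref{eq:m}, the angle $\theta$ between two
independent uniform points of $\SN$ has density
$m_{N}\sin^{N-1}\theta/\sqrt{2\pi}$. After division by the square of
\eqref{eq:first}, the expected contribution of these pairs is thus
\[
\frac{m_{N}}{\sqrt{2\pi}}\int_{0}^{\pi}(1+r)\,
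\frac{\E\big[J(A(\bx))J(A(\by))\,\big|\,F(\bx)=F(\by)=0\big]}
{(\E J(G))^{2}\prod_{k\leq K}\sqrt{1-\xi_{k}(r)^{2}}}\,\sin^{N-1}\theta\,d\theta,
\]
where $\bx,\by$ are any two points with overlap $r=\cos\theta$. We bound the
conditional expectation by Lemmas \ref{lem:conditional} and \ref{lem:det}, and
then use
\[
\frac{\sum_{k\leq K}\lambda_{k}(r)+N-K}{\prod_{k\leq K}\sqrt{1-\xi_{k}(r)^{2}}}\,\sin^{N-1}\theta
\leq Nh(r)\Big(\frac{1-r^{2}}{1-r^{4}}\Big)^{\frac{N-1}{2}}
=\frac{Nh(r)}{(1+r^{2})^{\frac{N-1}{2}}}.
\]
To check this inequality, recall that $1-\xi_{k}(r)^{2}\geq1-r^{4}$. If $K<N$,
the numerator is at most $N$ and the denominator has at most $N-1$ factors. If
$K=N$, keep the $k$-th factor of the denominator together with $\lambda_{k}(r)$
and bound the other $N-1$. The constant in front of the integral becomes
$N/(m_{N}\sqrt{2\pi})$, and $N/m_{N}=m_{N+1}\leq\sqrt{N+1}$ by \eqref{eq:m}.\qed

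\section{\label{sec:compare}Comparison of moments: proof of Theorem \ref{thm:main}}

Put $\kappa=\kappa(\Xi)$ if $K=N$ and $\kappa=1$ if $K<N$, so that
$\log\kappa\leq e^{N\alpha}$ in both cases. We need only two bounds on $h$, which
are proved at the end of the section.

\begin{lem}\label{lem:h}
We have $h(r)\leq(1-r^{2})^{-1/2}$ on $(-1,1)$ and $h(r)\leq\sqrt{\kappa}$ on $[0,1)$.
\end{lem}

Since $\alpha<\frac12\log2$, we can fix $b\in(0,1)$ with
$\frac12\log(1+b^{2})>\alpha$. Put $c=1/(1-b)$, and let $N$ be so large that
$s>c+1$. We split the integral in \eqref{eq:integral} at $r=b$.

By Lemma \ref{lem:h} and the inequality $\sin\theta\geq2\theta/\pi$ on
$[0,\pi/2]$, the part with $r>b$ is at most
\[
\frac{2}{(1+b^{2})^{s}}\int_{0}^{\pi/2}\min\Big\{\sqrt{\kappa},\frac{\pi}{2\theta}\Big\}\,d\theta
=\frac{\pi(1+\frac12\log\kappa)}{(1+b^{2})^{s}}
\leq\frac{\pi(1+e^{N\alpha})}{(1+b^{2})^{s}}.
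\]
As $s/N\to\frac12$, this is exponentially small in $N$ by the choice of $b$.

In the part with $r\leq b$ we change variables, $|d\theta|=dr/\sqrt{1-r^{2}}$. By
Lemma \ref{lem:h} and Bernoulli's inequality,
\[
\frac{(1+r)h(r)}{\sqrt{1-r^{2}}}\leq\frac{1}{1-r}=r+1+\frac{r^{2}}{1-r}\leq r+(1+r^{2})^{c}.
\]
The right-hand side is non-negative on $[-1,1]$, so we may extend the integration
to this interval, over which the odd term integrates to zero. This part is
therefore at most
\[
\int_{\R}(1+r^{2})^{c-s}\,dr=\int_{-\pi/2}^{\pi/2}(\cos\varphi)^{2(s-c-1)}\,d\varphi
\leq\sqrt{\frac{\pi}{s-c-1}},
\]
where we substituted $r=\tan\varphi$ and used $\cos\varphi\leq e^{-\varphi^{2}/2}$.

Theorem \ref{thm:integral} now gives, for some $\delta>0$,
\[
1+\Var\left(\frac{\sol_{N,K}}{\E\sol_{N,K}}\right)
\leq\sqrt{\frac{N+1}{N-2\log_{2}N-2c-3}}+O(e^{-\delta N})
=1+\frac{\log_{2}N+O(1)}{N}.
\]
Here $\delta$ and the implied constants depend only on $\alpha$, so
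\eqref{eq:main} follows.\qed

\begin{proof}[Proof of Lemma \ref{lem:h}]
Both bounds are trivial for $K<N$, so let $K=N$. The first follows from
$\lambda_{k}(r)\leq1$ and $|\xi_{k}(r)|\leq|r|$. For the second, fix $r\in[0,1)$
and drop the index $k$. We use twice the inequality $1-t^{a}\leq a(1-t)$, valid
for $a\geq1$ and $t\in[0,1]$. Write $\xi(r)^{2}=\sum_{n\geq4}c_{n}r^{n}$, where
$c_{n}\geq0$, $\sum c_{n}=1$ and $\sum nc_{n}=2\mu$. Then
\[
1-\xi(r)^{2}=\sum_{n}c_{n}(1-r^{n})\leq\sum_{n}c_{n}\frac{n}{2}(1-r^{2})=\mu(1-r^{2}).
\]
Together with $\xi'(r)\geq\mu r^{d}$ and $0\leq\xi(r)\leq r^{\ell}$, this gives
\[
\lambda(r)\leq1-\frac{\xi'(r)^{2}}{\mu^{2}}\leq1-r^{2d}
\leq\frac{d}{\ell}\,(1-r^{2\ell})\leq\kappa\,(1-\xi(r)^{2}).
\]
Since $\lambda(r)\leq\sqrt{\lambda(r)}$, each of the $N$ terms averaged in $h(r)$
is at most $\sqrt{\kappa}$.
\end{proof}

\end{document}
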